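\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abf}{\mathbf{a}}
\newcommand{\Mmb}{\overline{M}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fP}{\mathfrak{P}}

\title{The homotopy groups of Hassett spaces of genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For arbitrary weights, we show that the loop space of the moduli space of weighted stable rational curves is a product of spheres and loop spaces of spheres. No prime needs to be inverted, and the number of factors of each kind is given by an explicit recursion. This expresses all homotopy groups of these moduli spaces through homotopy groups of spheres.
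\end{abstract}
\maketitle

\section{Introduction}
Let $\abf=(a_1,\dots,a_n)$ be rational numbers in $(0,1]$ with sum greater than $2$, and let $\Mmb_{0,\abf}$ be Hassett's moduli space of $\abf$-stable complex curves of genus zero \cite{Hassett}. These simply connected projective manifolds include $\Mmb_{0,n}$, the Losev--Manin spaces, and the quotients $(\Pb^1)^n/\!\!/\PGL(2)$ for generic linearizations. Their cohomology is well understood \cite{Keel,Ceyhan}. This paper is about their homotopy groups.

Dotsenko \cite{Dotsenko} proved that $H^*(\Mmb_{0,n},\Z)$ is Koszul and deduced the rational homotopy groups of $\Mmb_{0,n}$. Stanton \cite{Stanton} and Vylegzhanin \cite{Vyl} decomposed the loop spaces of toric manifolds with flag fans, which covers the Losev--Manin spaces, and the surfaces are covered by \cite{BT}. Whenever the cohomology is Koszul over every field, as in the unweighted case, integral homotopy can be approached by combining Koszul duality with the methods of \cite{Stanton,Vyl}. For general weights this route is closed: already the cohomology ring of $(\Pb^1)^7/\!\!/\PGL(2)$ is not quadratic. The decompositions of looped blow-ups by Huang and Theriault \cite{HT} require either inverting primes or a hypothesis on a homotopy action.

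Our first result holds integrally and for all weights. Put $A_d=S^{d-1}$ for $d=2,4,8$, and $A_d=\Omega S^d$ for all other $d\geq 3$. We prove in Theorem~\ref{thm:main} that
\begin{equation}\label{eq:main}
\Omega\Mmb_{0,\abf}\simeq\prod_{d\geq2}A_d^{\,n_d},
\qquad\text{and hence}\qquad
\pi_i(\Mmb_{0,\abf})\cong\bigoplus_{d\geq 2}\pi_{i-1}(A_d)^{\oplus n_d},
\end{equation}
for certain integers $n_d\geq0$. Our second result determines these integers. They are characterized by
\begin{equation}\label{eq:mult}
\prod_{d=2,4,8}(1+t^{d-1})^{-n_d}\prod_{d\neq2,4,8}(1-t^{d-1})^{n_d}=p_\abf(t),
\end{equation}
where $p_\abf$ is computed from the weights in Proposition~\ref{prop:rec} and Theorem~\ref{thm:mult}.

Here is an outline of the proof. The space $\Omega\Mmb_{0,\abf}$ is a retract of the loop space of the weighted Fulton--MacPherson space of $\Pb^1$. We study the latter by forgetting the lightest point, as Fadell and Neuwirth \cite{FN} forget a point of an open configuration space. The forgetful map is not a fibre bundle. It does factor into blow-ups and a $\Pb^1$-bundle, in the manner of \cite{Keel}, and we show that each blow-up adds wedge summands to its homotopy fibre. We can control these summands provided that the centres inject in loop space homology. Most of the work goes into this injectivity. We prove it by adding a coordinate which turns a given centre into a fixed divisor of a circle action.

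Section~\ref{sec:prel} introduces a class of spaces that is closed under adding such coordinates. Section~\ref{sec:fibre} describes the homotopy fibre of the forgetful map, and Section~\ref{sec:inj} proves the injectivity. We obtain \eqref{eq:main} in Section~\ref{sec:main}, and we compute $p_\abf$ and give examples in Section~\ref{sec:mult}. The three appendices contain the topological lemmas, which are independent of the moduli spaces.

\section{Preliminaries}\label{sec:prel}
\subsection{Topological notation}
Homology has coefficients in an arbitrary field $k$, unless stated otherwise. For a map $Q\to B$ to a pointed simply connected space, $\Phi_B(Q)$ denotes the homotopy fibre. It consists of the points of $Q$ together with a path in $B$ from the base point to their image. We write $T$ for the circle group and $Q_{hG}$ for the Borel construction of a $G$-space. Infinite products are weak products.

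\begin{definition}
A map $Y\to X$ of simply connected spaces is \emph{loop-injective} if $H_*(\Omega Y)\to H_*(\Omega X)$ is injective for every field $k$. We write $p(X)\in\Z[[t]]$ for the reciprocal of the rational Poincar\'e series of $\Omega X$. We write $\cP$ for the class of spaces homotopy equivalent to a product $\prod_d A_d^{n_d}$ with all $n_d$ finite.
\end{definition}

\subsection{Wonderful models}\label{sec:wond}
Let $E$ be a finite set, each element of which is declared to be either a \emph{point} or a \emph{scalar}. For a subset $I$ that contains a point, let $\Delta_I\subset(\Pb^1)^E$ be given by $x_i=x_j$ for all points $i,j\in I$ and $x_v=0$ for all scalars $v\in I$. Let $\fa_I$ be its ideal. We have $\Delta_I\cong(\Pb^1)^{E/I}$, where $E/I$ is obtained by replacing $I$ with a single point. We write $I\cup j$ for $I\cup\{j\}$.

A \emph{building family} is a family $\cG$ of such subsets, each with at least two elements, with the following property: if two members meet, then they have a point in common and their union is a member. The $\Delta_I$, $I\in\cG$, then form a building set in the sense of \cite{Li}. Let $X_\cG$ be the blow-up of $(\Pb^1)^E$ along $\prod_{I\in\cG}\fa_I$. Equivalently, it is the closure of the set of general configurations in
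\[
(\Pb^1)^E\times\prod_{K\in\cG}\mathrm{Bl}_{\Delta_K}(\Pb^1)^K.
\]
Members with two elements have no effect on $X_\cG$. We use the following facts from \cite[Theorems 1.2 and 1.3, and Section 2]{Li}, which extend \cite{FM}.
\begin{itemize}
\item[(W1)] $X_\cG$ is smooth. Each $I\in\cG$ gives a smooth irreducible divisor $Y_I$, and $\fa_I\cO_{X_\cG}=\cO(-\sum_{K\supseteq I}Y_K)$. If $Y_I$ meets $Y_K$, then $I$ and $K$ are nested or disjoint.
\item[(W2)] If $\cG\cup\{I\}$ is also a building family, then $X_{\cG\cup\{I\}}\to X_\cG$ is the blow-up along the image of $Y_I$. This image is smooth, and we denote it by $Y_I$ as well.
\end{itemize}

In both cases $Y_I$ is the closure of the set of limits
\begin{equation}\label{eq:limit}
\lim_{\epsilon\to0}\,(y+\epsilon\xi),\qquad y\in\Delta_I\text{ and }\xi\in\C^I\text{ general}.
\end{equation}
The $K$-coordinate of this limit depends only on $y$ if $K\not\subset I$, and only on $y|_K$ and $\xi|_K$ otherwise. Let $\cG|I$ consist of the members contained in $I$, and $\cG/I$ of the images in $E/I$ of the other members. Then
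\begin{equation}\label{eq:prod}
Y_I\cong D_I\times_{\Pb^1}X_{\cG/I},
\end{equation}
where $D_I$ is the subvariety $Y_I$ of $X_{\cG|I}$. The group $\PGL(2)$ acts through the coordinates of the points, so $D_I\to\Pb^1$ is a fibre bundle. Call its fibre $R_I$. The bundle has a section, because a Borel subgroup fixes a point of $R_I$. All these varieties are smooth, projective and rational, hence simply connected.

\subsection{Weighted configurations}\label{sec:weighted}
Let $\abf\in(\mathbb{Q}\cap(0,1])^n$, with no condition on the sum, and put $a_I=\sum_{i\in I}a_i$. A subset $I$ of $[n]=\{1,\dots,n\}$ is \emph{heavy} if $a_I>1$, and \emph{light} otherwise. The weighted Fulton--MacPherson space $P_\abf$ is $X_\cG$ for the family of heavy sets, all elements being points.

The space $P_\abf$ parametrizes weighted stable maps of degree one to $\Pb^1$, see \cite{Routis,BM}. Such a map consists of a nodal curve of genus zero with $n$ smooth marked points, of which only light sets may coincide, and an isomorphism of one component with $\Pb^1$. Every other component must be \emph{stable}: its number of nodes plus the total weight of its marked points exceeds $2$. The divisor $Y_I$ is the locus where a node separates the points of $I$ from the parametrized component and the remaining points.

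If $a_{[n]}>2$, then $\Mmb_{0,\abf}$ parametrizes such curves with no parametrization and with all components stable \cite{Hassett}. Stabilization gives a $\PGL(2)$-invariant morphism $P_\abf\to\Mmb_{0,\abf}$.

\subsection{Admissible families}
Our induction runs over the following larger class.

\begin{definition}\label{def:adm}
Let $E=F\sqcup S$ be totally ordered, with $F$ preceding $S$. Suppose that $S$ consists of points, carrying non-increasing weights in $(0,1]$. Let $\cH$ be a building family on $F$ such that:
\begin{itemize}
\item[(H1)] the union of any two members is a member;
\item[(H2)] the minimum of each member is a point, and its initial segments with at least two elements are members;
\item[(H3)] if $B,B'\in\cH$ and $\min B<\min B'$, then $B\cup\min B'\in\cH$.
\end{itemize}
The building family
\[
\cG=\{B\cup J: B\in\cH,\ J\subset S\}\cup\{J\subset S: J\text{ heavy}\}
\]
is then called \emph{admissible}. A light set $I\subset S$ with $|I|\geq2$ is \emph{saturated} if $I\cup j$ is heavy for all $j\in S\setminus I$. A set is \emph{central} if it belongs to $\cG$ or is saturated.
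\end{definition}

The case $F=\emptyset$ gives $P_\abf$. Restrictions of admissible families are admissible. If $I$ is saturated, then $\cG\cup\{I\}$ is a building family and $\cG|I$ is empty. Thus $Y_I$ is defined for every central set. Its codimension is $c_I=1$ if $I\in\cG$. If $I$ is saturated, then $c_I=|I|-1$ and $R_I$ is a point.

\begin{lemma}\label{lem:normal}
For central $I$, the normal bundle of $Y_I$ extends to $X_\cG$.
\end{lemma}
\begin{proof}
For a divisor this is clear. Let $I$ be saturated. Then $\Delta_I$ is the zero scheme of a section of a sum $V$ of $|I|-1$ line bundles. On $X_\cG$ this section induces a section $s$ of $V(-\sum_{K\supsetneq I}Y_K)$. By (W1) and (W2), the ideal of $s$ pulls back to the ideal of the exceptional divisor on $\mathrm{Bl}_{Y_I}X_\cG$. So $ds$ is fibrewise injective on the normal bundle of $Y_I$. It is an isomorphism because the ranks agree.
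\end{proof}

\section{The fibre of the forgetful map}\label{sec:fibre}
\subsection{The sequence of blow-ups}
Let $\cG$ be admissible and $m=\max E$. Put $E'=E\setminus m$, $\cG'=\cG|E'$, $X=X_\cG$ and $X'=X_{\cG'}$. Let
\[
\cJ=\{J\subset E': |J|\geq2,\ J\cup m\in\cG\}.
\]
Every $J\in\cJ$ is central for $\cG'$. If $m\in F$ this is (H2), and if $m\in S$ it holds because $m$ has the smallest weight.

We order $\cJ$ as follows. First come the members of $\cG'$, by increasing minimum and, for equal minima, by decreasing size. Then come the saturated sets, by decreasing minimum. Saturated sets with the same minimum are treated together in one step.

\begin{proposition}\label{prop:tower}
The map $X\to X'\times\Pb^1$ is a sequence of blow-ups, one for each step. If $C$ is the variety reached before a given step, then $C\to X'$ has a section $\sigma$ such that the centre is the disjoint union of the $\sigma(Y_J)$, for $J$ belonging to that step.
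\end{proposition}
\begin{proof}
If $J\subsetneq K$ both lie in $\cJ$, then $K$ is not saturated, and so $K$ precedes $J$. Hence, starting from $\cG'$ viewed as a family on $E$ and adding the sets $J\cup m$ in order, we get a sequence of building families. The first gives $X'\times\Pb^1$ and the last gives $X$.

Fix $J$ and put $j=\min J$. Define $\sigma$ by $x_m=0$ if $m$ is a scalar, and by $x_m=x_j$ if $m$ is a point. It lifts to $C$ if $\sigma^*\fa_{K\cup m}$ is invertible on $X'$ for each $K$ in an earlier step. If $m$ is a scalar, this ideal is $\fa_K$, and $K\in\cG'$ by (H2). If $m$ is a point, the ideal is $\fa_{K\cup j}$, and we check that $K\cup j\in\cG'$.
\begin{itemize}
\item If $j\in F$, then $K\in\cG'$ and $\min K\leq j$, so (H3) applies.
\item If $j\in S$ and $K\in\cG'$, it follows from the definition of $\cG$.
\item If $K$ is saturated, then $j\in S$ and $\min K>j$, so $K\cup j$ is heavy.
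\end{itemize}

No set added earlier is contained in $J\cup m$. So the limit \eqref{eq:limit} for $J\cup m$, taken in $C$, does not depend on $\xi_m$. Replacing $\xi_m$ by $0$, respectively $\xi_j$, shows that the centre in (W2) is $\sigma(Y_J)$.

Finally, let $J\neq J'$ be saturated with the same minimum. Then $K=J\cup J'$ lies in $\cG'$. The proper transforms of $\Delta_J$ and $\Delta_{J'}$ in $\mathrm{Bl}_{\Delta_K}(\Pb^1)^K$ are disjoint, and hence so are $Y_J$ and $Y_{J'}$.
\end{proof}

\subsection{The wedge decomposition}
By Lemma~\ref{lem:normal}, Proposition~\ref{prop:wedge} applies to every step. This gives the following.

\begin{theorem}\label{thm:fibre}
The homotopy fibre of the forgetful map $X\to X'$ is
\[
\Phi_{X'}(X)\simeq S^2\vee\bigvee_{J\in\cJ}\Phi_{X'}(Y_J)_+\wedge\Pb^{c_J},
\]
and $\Omega X\to\Omega X'$ has a section. In particular $\Omega X\simeq\Omega X'\times\Omega\Phi_{X'}(X)$, and $\Phi_{X'}(X)\to X$ is loop-injective.
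\end{theorem}

If a two-element set is omitted from $\cJ$, the families in the proof of Proposition~\ref{prop:tower} are still building families. The proposition and the theorem then hold for the resulting blow-down of $X$.

\section{Loop homology of the centres}\label{sec:inj}
\begin{theorem}\label{thm:inj}
For every admissible family $\cG$ and every central set $I$, the inclusion $Y_I\to X_\cG$ is loop-injective.
\end{theorem}

We use induction on $n=|E|$, there being nothing to prove for $n\leq 1$. Assume the theorem for fewer than $n$ elements. We keep the notation of Section~\ref{sec:fibre}, and we use Lemma~\ref{lem:closure} throughout.

\subsection{Fixed divisors}
Call $I\in\cG$ \emph{special} if either $I=\{o,v\}$ with $v$ a scalar, or $I=E$. For special $I$ there is a smooth $T$-action on $X$ that preserves every $Y_J$, fixes $Y_I$ pointwise, and has weight one on its normal bundle.

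In the first case, let $T$ multiply $x_v$. In the second case, write $X=\mathrm{SU}(2)\times_{\mathrm{U}(1)}X^0$, where $X^0$ is the locus on which the coordinate of the point $\min E$ is zero. Let $T$ multiply all coordinates on $X^0$. This commutes with $\mathrm{U}(1)$, so it extends to $X$.

\begin{lemma}\label{lem:special}
Theorem~\ref{thm:inj} holds for special $I$ when $|E|=n$.
\end{lemma}
\begin{proof}
Put $Z=Y_I$. We first treat three degenerate cases.

If $n=2$, then $Z$ is a section of a projection $X\to\Pb^1$. If $I=\{o,v\}$ and $m=v$, then $\cG/I=\cG'$ by (H2), so $Z\to X'$ is an isomorphism. In both cases $Z$ is a retract of $X$.

If $n\geq3$, $I=E$ and $E'\notin\cG$, then $F=\emptyset$ and $\cG=\{E\}$. As $\Delta_E$ is the transversal zero locus of a section of a sum $V$ of line bundles, we have $X\subset\Pb(V)$ and $Z=\Pb(V)|_{\Delta_E}$. The bundle $\Pb(V)$ has a section, and $\Delta_E$ is a retract of $(\Pb^1)^E$. So $Z\to\Pb(V)$ is loop-injective, and hence so is $Z\to X$.

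In the remaining cases $I'=I\setminus m$ is special for $\cG'$. Put $Z'=Y_{I'}\subset X'$ and choose the base point in $Z'$. Let $J\in\cJ$ with $J\neq I'$. Then $Y_J$ is $T$-invariant and not contained in $Z'$. By induction, $Y_J$ and $Z'$ are loop-injective in $X'$. By Proposition~\ref{prop:circle} they are transversal, and $\Phi_{Z'}(Y_J\cap Z')\to\Phi_{X'}(Y_J)$ is injective in homology. Therefore
\begin{equation}\label{eq:summand}
\Phi_{Z'}(Y_J\cap Z')_+\wedge\Pb^{c_J}\longrightarrow\Phi_{X'}(Y_J)_+\wedge\Pb^{c_J}
\end{equation}
is loop-injective.

Suppose that $I=\{o,v\}$. Omit $I$ from $\cJ$ if it occurs there, and let $X^-$ be the resulting blow-down of $X$. By \eqref{eq:prod}, $Z$ maps isomorphically onto the divisor $Y_I$ of $X^-$, since the two contracted families differ only in two-element sets. By transversality, the preimage of $Z'$ in $X^-$ is an iterated blow-up of $Z'\times\Pb^1$. It is irreducible, so it equals $Z$. By Proposition~\ref{prop:wedge}(ii), the map $\Phi_{Z'}(Z)\to\Phi_{X'}(X^-)$ is the wedge of the identity of $S^2$ and the maps \eqref{eq:summand}. Lemma~\ref{lem:closure}(iv) shows that $Z\to X^-$ is loop-injective, and hence so is $Z\to X$.

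Suppose that $I=E$. The first step of the sequence is $J=E'$, and its exceptional divisor is a $\Pb^1$-bundle over $Z'$. The homotopy fibre of this bundle maps to the summand $\Phi_{X'}(Z')_+\wedge\Pb^1$ as the copy of $\Pb^1$ over the constant path. This map has a left inverse.

At each later stage $\pi\colon C\to X'$, let $C^0\subset C$ be the divisor $Y_E$, which is cut out by $\fa_E$. It contains $\sigma(Z')$, because $\sigma^*\fa_E=\fa_{E'}$. It coincides with $\pi^{-1}(Z')$ near $\sigma(Z')$, because $\pi$ is a submersion there. Its preimage at the next stage is again $Y_E$. So Proposition~\ref{prop:wedge}(ii) gives
\begin{equation}\label{eq:fibreZ}
\Phi_{Z'}(Z)\simeq S^2\vee\bigvee_{J\neq E'}\Phi_{Z'}(Y_J\cap Z')_+\wedge\Pb^{c_J},
\end{equation}
and the map to $\Phi_{X'}(X)$ is a wedge of loop-injective maps. We conclude again by Lemma~\ref{lem:closure}(iv).
\end{proof}

\subsection{Adding a scalar}
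Let $I$ be any central set. Put $o=\min I$, let $v$ be a new scalar, and put $K^\sharp=(K\setminus I)\cup\{o,v\}$ for $K\supseteq I$. Note that $|E^\sharp|\leq n$.

\begin{lemma}\label{lem:sharp}
There is an admissible family $\cG^\sharp$ on $E^\sharp$ such that:
\begin{itemize}
\item[(a)] its members not containing $v$ belong to $\cG$, and they include all members of $\cG$ disjoint from $I$;
\item[(b)] its members containing $v$ are $\{o,v\}$ and the sets $K^\sharp$ with $I\subsetneq K\in\cG$.
\end{itemize}
Consequently $\cG^\sharp/\{o,v\}=\cG/I$.
\end{lemma}
\begin{proof}
Take $S^\sharp=S\setminus I$. If $I\subset S$, place $o<v$ after $F$. Let $\cH^\sharp$ consist of $\{o,v\}$ and the sets $B$, $B\cup o$, $B\cup\{o,v\}$ for $B\in\cH$. Conditions (H1)--(H3) are immediate.

Otherwise $B=I\cap F$ lies in $\cH$, and we place $v$ directly after $o$. Let $\cH_B$ consist of the members of $\cH$ whose intersection with $B$ is $\emptyset$, $\{o\}$ or $B$. Form $\cH^\sharp$ from $\cH_B$ by replacing $B$ with $\{o,v\}$ in the members of the last kind. This replacement preserves unions and minima, and members that meet still share a point. The family $\cH_B$ satisfies (H1) and (H3), so $\cH^\sharp$ does too.

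For (H2), an initial segment not containing $v$ is also an initial segment of the corresponding member of $\cH_B$, and it meets $B$ in at most $o$. An initial segment containing $v$ corresponds to $B\cup B''$, where $B''\ni o$ is an initial segment of a member of $\cH$. This union lies in $\cH$ by (H1) and (H2).

In both cases (a) and (b) follow from Definition~\ref{def:adm}. The last assertion follows because the union of $I$ with a member that meets it is a member, and likewise for $\{o,v\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
Put $X^\sharp=X_{\cG^\sharp}$ and $Z^\sharp=Y_{\{o,v\}}\cong X_{\cG/I}$, and let $T$ multiply $x_v$. Let $L$ be the total space of the line bundle $\cO(-\sum_{K\supsetneq I}Y_K)$ on $X$, and let $L^\times$ be the complement of the zero section. The inclusion of this bundle in $\cO_X$ defines a function $x_v$ on $L$. Together with the old coordinates it gives an equivariant map $L\to(\Pb^1)^{E^\sharp}$.

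We claim that this map lifts to $X^\sharp$ on each of the varieties $L^\times$ and $L|_{Y_I}$. On both of them, $\fa_K$ is invertible for every member $K\not\subset I$ of $\cG$. This takes care of the members in (a). For $K\supsetneq I$ we have $\fa_I\subset(x_v)\subset\fa_K$ on both varieties, by (W1). Hence
\[
\fa_{K^\sharp}=(x_v)+\fa_{(K\setminus I)\cup o}=\fa_K
\]
is invertible as well. The claim follows from the universal property of the blow-up, which also shows that the two lifts agree where both are defined.

We obtain a map $X\simeq(L^\times)_{hT}\to X^\sharp_{hT}$. Over $Y_I$ we may shrink the fibres of $L$ to the zero section, on which the lift is the projection $Y_I\to Z^\sharp$ of \eqref{eq:prod}. So the composite $Y_I\to X\to X_{\cG|I}\times X^\sharp_{hT}$ is homotopic to a composite
\[
Y_I\longrightarrow D_I\times Z^\sharp\times BT\longrightarrow X_{\cG|I}\times X^\sharp_{hT}.
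\]

The map $Y_I\to D_I\times Z^\sharp$ is a map of bundles over $Z^\sharp$. On fibres it is $R_I\to D_I$, which is loop-injective because $D_I\to\Pb^1$ has a section. So the first arrow is loop-injective.

The map $D_I\to X_{\cG|I}$ is loop-injective by Lemma~\ref{lem:special} or the inductive hypothesis if $I\in\cG$. If $I$ is saturated, it is the inclusion of a diagonal, which has a retraction. The map $Z^\sharp\to X^\sharp$ is also loop-injective by Lemma~\ref{lem:special} or the inductive hypothesis. Since $X^\sharp_{hT}\to BT$ has a section, so is $Z^\sharp\times BT\to X^\sharp_{hT}$. Thus the second arrow is loop-injective, and therefore so is $Y_I\to X$.
\end{proof}

\section{The product decomposition}\label{sec:main}
\subsection{A retraction}
Let $G=\PGL(2)$ and $\fP=(P_\abf)_{hG}$. Let $P^0$ be the fibre of $x_1\colon P_\abf\to\Pb^1$ over $0$. Then $\fP\simeq P^0_{hT}$, where now $T\subset G$ is the group of rotations. A Borel subgroup fixes a point of $P^0$, so both $P_\abf\to\Pb^1$ and $\fP\to BT$ have sections. Since $\Omega S^2\simeq S^1\times\Omega S^3$, we get
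\begin{equation}\label{eq:borel}
\Omega P_\abf\simeq\Omega P^0\times\Omega S^2\simeq\Omega\fP\times\Omega S^3.
\end{equation}

Suppose that $a_{[n]}>2$. Let $U\subset P_\abf$ be the open set where all components are stable and the first marked point lies on the parametrized component.

\begin{lemma}\label{lem:retract}
We have $U_{hG}\simeq\Mmb_{0,\abf}$, and this space is a homotopy retract of $\fP$.
\end{lemma}
\begin{proof}
Contracting the universal curve over $\Mmb_{0,\abf}$ onto the components that carry the first marked point gives a $\Pb^1$-bundle. The associated principal $G$-bundle is $U$. The retraction is induced by the invariant morphism $P_\abf\to\Mmb_{0,\abf}$.
\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{thm:main}
For all weights $\abf$ we have $\Omega P_\abf\in\cP$. If $a_{[n]}>2$, then $\Omega\Mmb_{0,\abf}\in\cP$. Thus \eqref{eq:main} and \eqref{eq:mult} hold with $p_\abf=p(\Mmb_{0,\abf})$.
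\end{theorem}
\begin{proof}
Arrange the weights in non-increasing order and use induction on $n$, starting from $\Pb^1$. Let $X=P_\abf$ and assume that $\Omega X'\in\cP$. By Theorem~\ref{thm:inj} and Lemma~\ref{lem:P}(ii), each wedge summand in Theorem~\ref{thm:fibre} has its loop space in $\cP$. By Lemma~\ref{lem:P}(i) the same holds for the wedge, and so $\Omega X\in\cP$.

By \eqref{eq:borel} and Lemma~\ref{lem:retract}, $\Omega\Mmb_{0,\abf}$ is a retract of $\Omega P_\abf$. It lies in $\cP$ by Stanton's theorem, Lemma~\ref{lem:P}(iii). Taking Poincar\'e series gives \eqref{eq:mult}, which determines $n_2,n_3,\dots$ successively.
\end{proof}

\begin{corollary}
The homology $H_*(\Omega\Mmb_{0,\abf},\Z)$ is torsion-free. Moreover $\Mmb_{0,\abf}$ satisfies Moore's conjecture: for each prime $\ell$, the $\ell$-primary torsion of $\pi_*(\Mmb_{0,\abf})$ has bounded exponent if and only if $\pi_*(\Mmb_{0,\abf})\otimes\mathbb{Q}$ is finite-dimensional.
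\end{corollary}
\begin{proof}
Each $A_d$ has torsion-free homology. The rational homotopy is finite-dimensional exactly when the product \eqref{eq:main} is finite. In that case the exponent theorems of James and Toda apply, see \cite{Nei}. Otherwise spheres of unbounded dimension occur. Then every stable stem is a summand of some homotopy group, and the image of $J$ supplies $\ell$-primary torsion of unbounded order.
\end{proof}

\section{The multiplicities}\label{sec:mult}
\subsection{Two recursions}
Let $\abf$ be non-increasing and $\abf'=(a_1,\dots,a_{n-1})$. Write $\abf|J$ for the restriction to $J$, and $\abf/J$ for the vector in which the entries indexed by $J$ are replaced by a single entry $1$. Put $f_\abf=p(P_\abf)$. Put $r_\abf=p(R_{[n]})$, where $R_I$ is a point whenever $I$ is light or empty.

In the absence of scalars, the stabilizer of a point of $\Pb^1$ acts by homotheties on the normal spaces of the diagonals. So $D_J=R_J\times\Pb^1$, and \eqref{eq:prod} becomes $Y_J\cong R_J\times P_{\abf/J}$.

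As before, $\cJ$ consists of the sets $J\subset[n-1]$ with $|J|\geq2$ and $a_J+a_n>1$. For $J\in\cJ$ put
\[
w_J=-t\ \text{ if $J$ is heavy},\qquad w_J=\sum_{i=1}^{2|J|-3}(-t)^i\ \text{ if $J$ is light}.
\]

\begin{proposition}\label{prop:rec}
We have $f_\abf=1-t$ for $n=1$, and otherwise
\[
f_\abf=(1-t)f_{\abf'}+\sum_{J\in\cJ}w_J\,r_{\abf|J}\,f_{\abf'/J}.
\]
We have $r_\abf=1$ if $n\leq2$ or $[n]$ is light. In the other cases, $r_\abf=\sum_{i=0}^{2n-5}(-t)^i$ if $[n-1]$ is light, and if $[n-1]$ is heavy then
\[
r_\abf=(1-t)r_{\abf'}+\sum_{J\in\cJ,\ J\neq[n-1]}w_J\,r_{\abf|J}\,r_{\abf'/J}.
\]
\end{proposition}
\begin{proof}
For $c\geq1$ we have $\Omega\Pb^c\simeq S^1\times\Omega S^{2c+1}$, so $p(\Pb^c)=\sum_{i=0}^{2c-1}(-t)^i$ and $w_J=p(\Pb^{c_J})-1$. By Theorem~\ref{thm:inj} and Lemma~\ref{lem:free}, the Poincar\'e series of $\Phi_{X'}(Y_J)$ is $p(Y_J)/p(X')$. The first recursion now follows from Theorem~\ref{thm:fibre} and \eqref{eq:series}.

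If $[n]$ is heavy and $[n-1]$ is light, then $R_{[n]}=\Pb^{n-2}$. If $[n-1]$ is heavy, we use \eqref{eq:fibreZ}, with $Z=R_{[n]}\times\Pb^1$ and $Z'=R_{[n-1]}\times\Pb^1$. The proof of Lemma~\ref{lem:special} shows that $\Phi_{Z'}(Z)\to Z$ is loop-injective, so $p(Z)=p(Z')\,p(\Phi_{Z'}(Z))$.

The subvariety $Y_J\cap Z'$ of $Y_J=R_J\times P_{\abf'/J}$ is the product of $R_J$ with the divisor on which all points collide. By Theorem~\ref{thm:inj} it is loop-injective in $Y_J$, hence in $X'$, and hence in $Z'$. Also $p(Y_J\cap Z')=(1-t)\,r_{\abf|J}\,r_{\abf'/J}$. The second recursion follows in the same way as the first.
\end{proof}

\subsection{Removing the unstable strata}
The next formula is a loop space counterpart of Kirwan's computation of the Betti numbers of a quotient \cite{Kirwan}.

\begin{theorem}\label{thm:mult}
If $a_{[n]}>2$, then
\[
(1-t^2)\,p_\abf=f_\abf+t(1-t)\sum_{\{I,I^c\}}r_{\abf|I}\;r_{\abf|I^c},
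\]
where the sum is over the unordered pairs of complementary subsets of $[n]$, including $\{[n],\emptyset\}$.
\end{theorem}
\begin{proof}
Let $\mathcal{D}$ consist of the heavy sets $I$ such that $1\in I$ or $I^c$ is light. It contains exactly one set from each complementary pair, and $P_\abf\setminus U=\bigcup_{I\in\mathcal{D}}Y_I$. It is closed under enlarging sets, and any two of its sets meet. List $\mathcal{D}$ as $I_1,I_2,\dots$ by decreasing size. Let $U_l$ be the complement of the first $l$ divisors, and put $\Sigma_l=U_{l-1}\setminus U_l$.

Let $I=I_l$. By (W1), $\Sigma_l$ is the part of $Y_I=R_I\times P_{\abf/I}$ where no point of $I^c$ has the same position on $\Pb^1$ as $I$. Move $I$ to $\infty$ and scale the other positions to $0$. This gives
\[
(\Sigma_l)_{hG}\simeq R_I\times R_{I^c}\times BT.
\]
The group $T$ has weight $\pm1$ on the normal bundle of $\Sigma_l$ along $R_I\times R_{I^c}$. So the Borel construction $\Lambda_l$ of the normal circle bundle is equivalent to $R_I\times R_{I^c}$, and $\Lambda_l\to(\Sigma_l)_{hG}$ has a left inverse.

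For heavy $K$, Theorem~\ref{thm:inj} shows that $R_K$ is loop-injective in the fibre of $P_{\abf|K}\to\Pb^1$. Hence $R_K\times BT\to(P_{\abf|K})_{hG}$ is loop-injective by Lemma~\ref{lem:closure}(iv). Map $\fP$ to the product of these spaces for $K=I$ and, if it is heavy, $K=I^c$. We see that $(\Sigma_l)_{hG}$, and therefore $\Lambda_l$, is loop-injective in $\fP$.

Write $\Phi(Q)$ for $\Phi_\fP(Q_{hG})$. We show by induction that $H_*(\Omega\fP)\to H_*\Phi(U_l)$ is onto; for $l=0$ the space $\Phi(U_0)$ is contractible. Surjectivity for $l-1$ makes the Gysin sequence short exact:
\[
0\to H_{*-1}\Phi(\Sigma_l)\to H_*\Phi(U_l)\to H_*\Phi(U_{l-1})\to0.
\]
The first map factors through $H_*\Phi_\fP(\Lambda_l)$, which is a quotient of $H_*(\Omega\fP)$ by Lemma~\ref{lem:free}. This proves surjectivity for $l$.

By Lemma~\ref{lem:retract}, $U_{hG}$ is also loop-injective in $\fP$. Adding up Poincar\'e series and applying Lemma~\ref{lem:free}, we obtain
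\[
p_\abf=p(\fP)+\frac{t}{1+t}\sum_{I\in\mathcal{D}}r_{\abf|I}\,r_{\abf|I^c}.
\]
Finally, $p(\fP)=f_\abf/(1-t^2)$ by \eqref{eq:borel}.
\end{proof}

\subsection{Examples}
Write $q=-t$, and let $r_n$ and $f_n$ refer to $n$ weights equal to $1/3$. Proposition~\ref{prop:rec} gives
\begin{align*}
r_4&=1+q+q^2+q^3,\\
r_5&=1+6q+6q^2+6q^3+q^4,\\
r_6&=1+22q+37q^2+37q^3+22q^4+q^5,\\
r_7&=1+64q+225q^2+260q^3+225q^4+64q^5+q^6,\\
f_7&=(1+q)(1+70q+394q^2+665q^3+660q^4+385q^5+65q^6).
\end{align*}
For $n=7$ the Hassett space is the symmetric quotient $M=(\Pb^1)^7/\!\!/\PGL(2)$, see \cite{KM}. The sum in Theorem~\ref{thm:mult} is $r_7+7r_6+21r_5+35r_4$, and we find
\[
p_\abf=1-7t+22t^2-42t^3+22t^4-7t^5+t^6.
\]
Hence $(n_2,n_3,n_4,n_5)=(7,6,0,35)$, and
\[
\pi_3(M)=\Z^6,\qquad\pi_4(M)=(\Z/2)^6,\qquad\pi_5(M)=\Z^{35}\oplus(\Z/2)^6.
\]

As a check, take $\abf=(1,\frac13,\frac13,\frac13,\frac13)$, for which $\Mmb_{0,\abf}=\Pb^2$. Here
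\[
f_\abf=(1+q)(1+16q+35q^2+17q^3+2q^4),
\]
and the sum in Theorem~\ref{thm:mult} is $16+35q+17q^2+3q^3$. So $p_\abf=(1-t^4)/(1+t)$, in agreement with $\Omega\Pb^2\simeq S^1\times\Omega S^5$.

\appendix
\section{Loop spaces}\label{sec:loops}
We refer to \cite{Nei} for the classical theorems of Bott--Samelson, James, Hilton--Milnor and Ganea.

\begin{lemma}\label{lem:free}
Let $Y\to X$ be loop-injective, and put $R=H_*(\Omega X)$ and $R_0=H_*(\Omega Y)$. Then $R$ is a free right $R_0$-module, and any homogeneous lift of a basis of $R\otimes_{R_0}k$ is a basis. For every map $Q\to Y$, concatenation of paths gives
\[
R\otimes_{R_0}H_*\Phi_Y(Q)\cong H_*\Phi_X(Q).
\]
In particular $R\to H_*\Phi_X(Y)$ is onto. For spaces of finite type, the rational Poincar\'e series of $\Phi_X(Y)$ is $p(Y)/p(X)$.
\end{lemma}
\begin{proof}
A connected Hopf algebra is free over a Hopf subalgebra \cite[Theorem 4.4]{MM}. The space $\Phi_X(Q)$ is the homotopy quotient of $\Omega X\times\Phi_Y(Q)$ by $\Omega Y$. Its bar spectral sequence starts with $\mathrm{Tor}^{R_0}(R,H_*\Phi_Y(Q))$, so it collapses.
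\end{proof}

For simply connected $A$, $B$ and non-empty $Q$ there are natural equivalences
\begin{equation}\label{eq:ganea}
\begin{aligned}
\Omega(A\vee B)&\simeq\Omega A\times\Omega B\times\Omega\Sigma(\Omega A\wedge\Omega B),\\
\Omega(Q_+\wedge B)&\simeq\Omega B\times\Omega\Sigma(Q\wedge\Omega B).
\end{aligned}
\end{equation}
The first is Ganea's. For the second, the projection $Q_+\wedge B\to B$ has a section. Its homotopy fibre is the homotopy pushout of $\Omega B\leftarrow Q\times\Omega B\to Q$, which is the join of $Q$ and $\Omega B$.

In both lines of \eqref{eq:ganea} the homology of the last factor is a tensor algebra. If $h_Q$ denotes the Poincar\'e series of $Q$, it follows that
\begin{equation}\label{eq:series}
p(A\vee B)=p(A)+p(B)-1,\qquad p(Q_+\wedge B)=1+h_Q\,(p(B)-1).
\end{equation}

\begin{lemma}\label{lem:closure}\leavevmode
\begin{itemize}
\item[(i)] Maps with a left inverse are loop-injective, and so is the inclusion of the fibre of a fibration with a section. If $g\circ f$ is loop-injective, so is $f$.
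\item[(ii)] Composites, finite products and finite wedges of loop-injective maps are loop-injective.
\item[(iii)] If $Q^0\to Q$ is injective in homology over every field and $c\geq1$, then $Q^0_+\wedge\Pb^c\to Q_+\wedge\Pb^c$ is loop-injective.
\item[(iv)] Consider a map from a fibre sequence $W^0\to Z\to Z'$ to a fibre sequence $W\to X\to X'$, all spaces being simply connected. If $W^0\to W$, $W\to X$ and $Z'\to X'$ are loop-injective, then so is $Z\to X$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is clear, and (ii) and (iii) follow from the K\"unneth formula and \eqref{eq:ganea}. In (iv), the map $W^0\to Z$ is loop-injective by (i) and (ii). By Lemma~\ref{lem:free}, $H_*(\Omega Z)$ has a basis over $H_*(\Omega W^0)$ that lifts a basis of $H_*(\Omega Z')$. Its image in $H_*(\Omega X')$ is linearly independent. So its image in $H_*(\Omega X)$ is part of a basis over $H_*(\Omega W)$, and injectivity follows.
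\end{proof}

\begin{lemma}\label{lem:P}\leavevmode
\begin{itemize}
\item[(i)] If $\Omega A,\Omega B\in\cP$, then $\Omega(A\vee B)\in\cP$.
\item[(ii)] Let $Y\to X$ be a loop-injective map of closed manifolds, with $\Omega X\in\cP$. Then $\Omega(\Phi_X(Y)_+\wedge\Pb^c)\in\cP$ for $c\geq1$.
\item[(iii)] {\rm(Stanton \cite[Theorem 3.10]{Stanton})} A homotopy retract of a space in $\cP$ lies in $\cP$.
\end{itemize}
\end{lemma}
\begin{proof}
The Hopf fibrations give $\Omega S^d\simeq S^{d-1}\times\Omega S^{2d-1}$ for $d=2,4,8$. So $\cP$ is the class considered in \cite{Stanton}, namely the finite type products of $S^1$, $S^3$, $S^7$ and loop spaces of simply connected spheres. By Hilton--Milnor it contains the loop space of any simply connected wedge of spheres of finite type. By James, the suspension of a space in $\cP$ is such a wedge. Thus (i) follows from \eqref{eq:ganea}.

For (ii) it suffices, again by \eqref{eq:ganea}, to show that $\Sigma\Phi$ is a wedge of spheres, where $\Phi=\Phi_X(Y)$. The integral homology of $\Phi$ is finitely generated in each degree, and that of $\Omega X$ is free. By Lemma~\ref{lem:free}, the composite
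\[
H_*(\Omega X,\Z)\to H_*(\Phi,\Z)\to H_*(\Phi,\mathbb{F}_\ell)
\]
is onto for every prime $\ell$. Hence $H_*(\Phi,\Z)$ is free and the first map is onto. As $\Sigma\Omega X$ is a wedge of spheres, the reduced homology of $\Sigma\Phi$ has a basis of spherical classes. Now apply Whitehead's theorem.
\end{proof}

\section{The homotopy fibre of a blow-up}\label{sec:blowup}
Let $\pi\colon C\to B$ be a morphism of smooth projective varieties with a section $\sigma$. Suppose that $B$ is simply connected and $\dim C=\dim B+1$. Let $Y_1,\dots,Y_r\subset B$, with $r\geq1$, be disjoint smooth subvarieties of codimensions $c_i\geq1$ whose normal bundles extend to $B$. Let $\widetilde C$ be the blow-up of $C$ along $\bigcup\sigma(Y_i)$.

\begin{proposition}\label{prop:wedge}\leavevmode
\begin{itemize}
\item[(i)] We have $\Phi_B(\widetilde C)\simeq\Phi_B(C)\vee\bigvee_i\Phi_B(Y_i)_+\wedge\Pb^{c_i}$, and $\Omega\widetilde C\to\Omega B$ has a section.
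\item[(ii)] Let $B^0\subset B$ be a simply connected smooth subvariety that contains the base point and is transversal to the $Y_i$. Let $C^0\subset\pi^{-1}(B^0)$ be a smooth subvariety that coincides with $\pi^{-1}(B^0)$ near $\sigma(B^0)$, and let $\widetilde C^0$ be its preimage in $\widetilde C$. Then $\Phi_{B^0}(\widetilde C^0)\to\Phi_B(\widetilde C)$ is equivalent to the wedge of $\Phi_{B^0}(C^0)\to\Phi_B(C)$ and the maps
\[
\Phi_{B^0}(Y_i\cap B^0)_+\wedge\Pb^{c_i}\to\Phi_B(Y_i)_+\wedge\Pb^{c_i}.
\]
\end{itemize}
\end{proposition}
\begin{proof}
Write $\Phi=\Phi_B$. This functor preserves homotopy pushouts \cite{Mather}. The map $\pi$ is a submersion along $\sigma$. So $\sigma(B)$ has a closed tubular neighbourhood $N$ on which $\pi$ is the disc bundle of the vertical tangent line bundle $\lambda$. Let $\widetilde N$ be its preimage in $\widetilde C$, and let $C^\circ$ be the closure of $C\setminus N$.

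Trivialize $\lambda$ and the extended normal bundles over the contractible space $\Phi(B)$. Then $\Phi(N)=\Phi(B)\times D^2$, and the exceptional divisors pull back to
\[
\mathcal{E}=\coprod_i\Phi(Y_i)\times\Pb^{c_i}.
\]
Over $\Phi(Y_i)$, the radius $(0,1]\subset D^2$ lifts to a closed segment in $\Phi(\widetilde N)$. This segment starts at the point of $\Pb^{c_i}$ given by $\lambda$. We thus get a map to $\Phi(\widetilde N)$ from the double mapping cylinder
\[
\Gamma=\mathcal{E}\ \cup\ \coprod_i\Phi(Y_i)\times[0,1]\ \cup\ \Phi(B)\times\{1\}\ \simeq\ \bigvee_i\Phi(Y_i)_+\wedge\Pb^{c_i}.
\]

By excision and blowing down, both $H_*(\Gamma,\mathcal{E};\Z)$ and $H_*(\Phi(\widetilde N),\mathcal{E};\Z)$ map isomorphically to $H_*(\Phi(N),\coprod\Phi(Y_i);\Z)$. So $\Gamma\to\Phi(\widetilde N)$ is a homology equivalence. The centre has real codimension at least $4$ in $N$. Hence $\widetilde N$ is simply connected and $\pi_2(\widetilde N)\to\pi_2(B)$ is onto, so that $\Phi(\widetilde N)$ is simply connected. As $\Gamma$ is simply connected too, $\Gamma\simeq\Phi(\widetilde N)$.

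Now $\Phi(\widetilde C)$ is obtained by gluing $\Phi(C^\circ)$ to $\Phi(\widetilde N)$ along $\Phi(\partial N)\simeq S^1$. This circle is null-homotopic in $\Phi(\widetilde N)$. Therefore
\[
\Phi(\widetilde C)\simeq\bigl(\Phi(C^\circ)\cup_{S^1}D^2\bigr)\vee\Phi(\widetilde N)\simeq\Phi(C)\vee\Gamma.
\]
For a base point of $\widetilde C$ in $\partial N$, the connecting map $\Omega B\to\Phi(\widetilde C)$ factors through $\Phi(\partial N)$. It is thus null-homotopic, which gives the section in (i).

For (ii), take $N$ so small that $N|_{B^0}\subset C^0$. By transversality, the preimage $\widetilde N^0$ of $N|_{B^0}$ is its blow-up along $\bigcup\sigma(Y_i\cap B^0)$. The trivializations, the cylinder $\Gamma$ and the gluing all restrict to paths in $B^0$. It remains only to choose the null-homotopy of the circle inside $\Phi_{B^0}(\widetilde N^0)$, which is simply connected.
\end{proof}

\section{Circle actions with a fixed divisor}\label{sec:circle}
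\begin{proposition}\label{prop:circle}
Let $T$ act smoothly on a closed simply connected manifold $X$. Let $Z$ be a component of the fixed set, of real codimension $2$ and normal weight one, that contains the base point. Let $Y\not\subset Z$ be an invariant closed submanifold. Suppose that $Y$ and $Z$ are simply connected and loop-injective in $X$. Then $Y$ is transversal to $Z$, and
\[
H_*\Phi_Z(Y\cap Z)\longrightarrow H_*\Phi_X(Y)
\]
is injective.
\end{proposition}
\begin{proof}
If $Y$ were not transversal to $Z$ at some point, then $T$ would act trivially on the tangent space of $Y$ there. It would then act trivially on $Y$, forcing $Y\subset Z$.

Put $Y^0=Y\cap Z$ and $\Phi=\Phi_X$. For invariant $Q\subset X$ the circle acts on $\Phi(Q)$. Its fundamental class gives an operator $\partial$ of degree one on $H_*\Phi(Q)$, with $\partial^2=0$.

\emph{Step 1: the Gysin sequence.}
By Lemma~\ref{lem:free}, $H_*\Phi(y)\to H_*\Phi(Y)$ is onto for $y\in Y\setminus Y^0$. So the Gysin sequence is short exact:
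\begin{equation}\label{eq:gysin}
0\to H_{i-1}\Phi(Y^0)\xrightarrow{\ \delta\ }H_i\Phi(Y\setminus Y^0)\to H_i\Phi(Y)\to0.
\end{equation}
Here $\delta$ is the transfer to the normal circle bundle, followed by the map that prolongs a path by a short normal ray. With an invariant tubular neighbourhood, both the bundle and this map are equivariant. So $\delta$ commutes with $\partial$ up to sign.

The normal bundle of $Y^0$ in $Y$ is the restriction of that of $Z$ in $X$, so it is trivial over $\Phi_Z(Y^0)$. Prolonging paths along a unit section sends a class $a\in H_i\Phi_Z(Y^0)$ to a class $a'\in H_i\Phi(Y\setminus Y^0)$. The classes $a$ and $a'$ have the same image in $H_i\Phi(Y)$. The circle fixes the paths in $Z$ and turns the ray once. Therefore
\begin{equation}\label{eq:push}
\partial a'=\pm\delta a,
\end{equation}
where $a$ also denotes its image in $H_i\Phi(Y^0)$.

\emph{Step 2: the $\partial$-homology of $H_*\Phi(Z)$ is $k$, in degree $0$.}
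Apply Step 1 with $X$ in place of $Y$. As $\Phi(X)$ is contractible, $\delta\colon H_{i-1}\Phi(Z)\to H_i\Phi(X\setminus Z)$ is bijective for $i\geq1$. By \eqref{eq:push}, the class of an orbit in the connected space $\Phi(X\setminus Z)$ is $\pm\delta1\neq0$. Choose $\zeta\in H^1\Phi(X\setminus Z)$ with value one on this class.

The action map pulls $\zeta$ back to $\theta\times1+1\times\zeta$, where $\theta$ generates $H^1(T)$. Hence
\[
\zeta\cap\partial c\ \pm\ \partial(\zeta\cap c)=\pm c\qquad\text{for all }c\in H_*\Phi(X\setminus Z).
\]
So $H_*\Phi(X\setminus Z)$ is $\partial$-acyclic, and $H_*\Phi(Z)$ is $\partial$-acyclic in positive degrees. Finally $\partial1=0$ in $H_*\Phi(Z)$, because the constant path is fixed.

\emph{Step 3: a retraction that kills $\partial$-boundaries.}
Put $R=H_*(\Omega X)$ and $R_0=H_*(\Omega Z)$, so that $R\otimes_{R_0}k=H_*\Phi(Z)$. By Step 2 this space has a homogeneous basis of the form $1,\bar e_\alpha,\partial\bar e_\alpha$. Choose lifts $e_\alpha\in R$. By Lemma~\ref{lem:free}, the elements $1,e_\alpha,\partial e_\alpha$ form an $R_0$-basis of $R$, and
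\[
H_*\Phi(Y^0)=R\otimes_{R_0}H_*\Phi_Z(Y^0).
\]
Since $T$ fixes the paths in $Z$, the operator $\partial$ acts on the first factor only. Taking the coefficient of the basis element $1$ therefore gives a retraction $\rho\colon H_*\Phi(Y^0)\to H_*\Phi_Z(Y^0)$ with $\rho\partial=0$.

\emph{Step 4: conclusion.}
Suppose that $a\in H_*\Phi_Z(Y^0)$ maps to zero in $H_*\Phi(Y)$. Then so does $a'$, and \eqref{eq:gysin} gives $a'=\delta b$ for some $b$. By \eqref{eq:push} we have $\delta a=\pm\delta\partial b$, so $a=\pm\partial b$ in $H_*\Phi(Y^0)$. Applying $\rho$ gives $a=0$.
\end{proof}

\end{document}
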